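# A short proof of the Chatterjee–Diaconis–Sly graph limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Diaconis and Sly proved that uniformly random dense graphs with given degrees converge to a graph limit $e^{g(x)+g(y)}/(1+e^{g(x)+g(y)})$, provided the limiting degree function is interior. We give a short, self-contained proof of the full theorem, including the existence and uniqueness of $g$. It needs no Erdős–Gallai or Gale–Ryser theorem, no sup-norm bound on maximum likelihood estimates, no fixed-point iteration and no asymptotic enumeration.

## 1. Introduction

### The theorem

Graphs are simple, have vertex set $[n]=\{1,\dots,n\}$, and are identified with their edge sets. The degree sequence of $G$ is written $\deg G$, and a sequence of this form is called *graphical*.

Let $t(H,G)$ be the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. Following Lovász and Szegedy [6], graphs $G_n$ *converge* to a symmetric measurable $W:[0,1]^2\to[0,1]$ if, for every finite graph $H$,
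$$t(H,G_n)\to t(H,W):=\int_{[0,1]^{V(H)}}\prod_{ab\in E(H)}W(x_a,x_b)\,dx .$$

Let $D'$ be the set of nonincreasing functions $[0,1]\to\mathbb R$ that are left continuous on $(0,1)$. Give it the topology of the norm $\|f\|_{1'}=|f(0)|+|f(1)|+\int_0^1|f|$. Graphical sequences $d^n=(d^n_1\ge\dots\ge d^n_n)$ have *scaling limit* $f\in D'$ if $d^n_1/n\to f(0)$, $d^n_n/n\to f(1)$, and
$$\frac1n\sum_{i=1}^n\Big|\frac{d^n_i}{n}-f\Big(\frac in\Big)\Big|\to0. \tag{1}$$
Let $\mathcal F\subset D'$ be the set of all scaling limits. Put $\sigma(z)=e^z/(1+e^z)$.

**Theorem 1** (Chatterjee, Diaconis and Sly [2, Theorem 1.1]). *Suppose that $d^n$ has scaling limit $f$, and that $f$ lies in the interior of $\mathcal F$. Then there is a unique $g\in D'$ such that*
$$f(x)=\int_0^1\sigma\big(g(x)+g(y)\big)\,dy\qquad\text{for all }x\in[0,1]. \tag{2}$$
*If $G_n$ is uniformly distributed on the graphs with degree sequence $d^n$, then $G_n$ converges almost surely to $W(x,y)=\sigma(g(x)+g(y))$.*

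### Previous proofs

The proof in [2] compares $G_n$ with the *$\beta$-model*, in which edges are independent with probabilities $\sigma(\beta_i+\beta_j)$. The parameters are the maximum likelihood estimates for $d^n$. That proof uses:

- a continuum Erdős–Gallai criterion (Proposition 1.2);
- a description of the expected degree sequences of the model (Theorem 1.4);
- a sup-norm bound on the estimates (Lemma 4.1);
- contraction estimates for a fixed-point iteration (Theorem 1.5 and Section 2);
- a comparison of the estimates at sizes $n$ and $mn$, which produces $g$ (Section 6.2);
- a lower bound, through the Gale–Ryser theorem, on the probability that the degrees are exactly $d^n$ (Lemma 6.2).

Other work gives sharper or more general estimates by heavier methods. Barvinok and Hartigan [1] count graphs with a "tame" degree sequence by evaluating a Fourier integral, and deduce that $G_n$ is close to its maximum entropy matrix. To obtain Theorem 1 from this, one must still prove tameness and convergence of those matrices. Lyu and Mukherjee [7] develop a general theory of tameness, transference and convergence of parameters for matrices with given margins. Mehrdad [9] proves closeness to the maximum entropy matrix without tameness, using Gurvits's inequality for stable polynomials and a count of trail decompositions. Dhara and Sen [3] prove a large deviation principle, taking results of [2] as input.

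### What is new

We keep the last step of [2]: condition a $\beta$-model on its degrees and use concentration. The six ingredients listed above are replaced by two short lemmas and a counting argument.

1. **A direct construction of $g$ (Section 2).** Interiority is used once, to write $f=\delta+(1-2\delta)h$ with $h\in\mathcal F$. Comparing a convex function at its minimum and at $0$ then bounds the parameters on average. This is enough to pass to a limit.

2. **Approximate degrees suffice (Section 4).** We take $\beta_i=g(i/n)$ instead of fitting parameters to $d^n$. The degrees are then wrong by $o(n^2)$ in total, and can be corrected by changing $o(n^2)$ edges. This costs only a factor $e^{o(n^2)}$ in probability.

3. **A short proof that degrees can be corrected (Section 3).** The correction lemma is due to Gishboliner [4], with an unspecified constant and a lower bound on $n$. He proved it for use in property testing, starting from a theorem of Grossman and Häggkvist. We prove it from scratch by a shorter argument.

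Section 5, which is not needed for Theorem 1, shows that the same two lemmas give convergence on the boundary of $\mathcal F$ as well. We neither use nor reprove the other main results of [2].

### Tools

Besides elementary probability, we use three textbook facts.

- **Helly's theorem.** A tight sequence of real random variables has a subsequence that converges in distribution.
- **Pólya's theorem.** If distribution functions converge pointwise to a continuous distribution function, they converge uniformly.
- **The bounded differences inequality** [8]. If $X$ is a function of $N$ independent variables, and changing any one of them changes $X$ by at most $c$, then $\mathbb P(|X-\mathbb EX|\ge\varepsilon)\le2e^{-2\varepsilon^2/(Nc^2)}$.

## 2. The function $g$

Call a nonincreasing function $[0,1]\to[0,1]$ a *profile* if it satisfies (1) for some graphical sequences. Every member of $\mathcal F$ is a profile, since its values at $0$ and $1$ are limits of numbers in $[0,1]$.

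**Lemma 2.** *Let $f=\delta+(1-2\delta)h$, where $h$ is a profile and $0<\delta<\frac12$. Then (2) has exactly one bounded measurable solution $g$. Moreover, $g=\psi^{-1}\circ f$ for an increasing homeomorphism $\psi:\mathbb R\to(0,1)$.*

**Proof.** *A finite problem.* Take graphs $K_n$ whose degree sequences satisfy (1) with limit $h$. For fixed $n$ and $i,j\in[n]$, put $u_{ij}=1-\delta$ if $ij\in K_n$, and $u_{ij}=\delta$ otherwise, including when $i=j$. For $b\in\mathbb R^n$ let
$$\Phi(b)=\sum_{i,j=1}^n\Big[\log\big(1+e^{b_i+b_j}\big)-u_{ij}(b_i+b_j)\Big].$$
Since $\log(1+e^z)\ge\max(z,0)$,
$$\Phi(b)\ge\delta\sum_{i,j=1}^n|b_i+b_j|. \tag{3}$$
The diagonal terms in (3) show that $\Phi(b)\to\infty$ as $|b|\to\infty$. So $\Phi$ has a minimizer $b$, and the equation $\partial\Phi/\partial b_i=0$ reads
$$\frac1n\sum_{j=1}^n\sigma(b_i+b_j)=\delta+(1-2\delta)\frac{\deg_{K_n}(i)}n. \tag{4}$$

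Let $U$ be uniform on $(0,1]$. Put $B_n=b_{\lceil nU\rceil}$ and $\psi_n(z)=\mathbb E\,\sigma(z+B_n)$, so that the left side of (4) is $\psi_n(b_i)$. The monotone function $h$ is continuous almost everywhere. Hence (4) and the choice of $K_n$ give
$$\psi_n(B_n)\to f(U)\quad\text{in probability}. \tag{5}$$

*Passing to the limit.* Let $B_n'$ be an independent copy of $B_n$. Since $\Phi(b)\le\Phi(0)\le n^2$, (3) gives $\mathbb E|B_n+B_n'|\le1/\delta$. Hence $2M\,\mathbb P(B_n>M)^2\le1/\delta$ for every $M>0$, and the same holds for $-B_n$. So $(B_n)$ is tight. Pass to a subsequence along which $B_n$ converges in distribution, say to $B$.

The function $\psi(z)=\mathbb E\,\sigma(z+B)$ is continuous and strictly increasing, with limits $0$ and $1$ at $-\infty$ and $+\infty$. We have $\psi_n\to\psi$ pointwise, hence uniformly by Pólya's theorem. Define $g=\psi^{-1}\circ f$. This function is bounded because $\delta\le f\le1-\delta$.

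By (5) and uniform convergence, $\psi(B_n)\to f(U)$ in probability. Therefore $B_n\to g(U)$ in probability. So $B$ has the law of $g(U)$, which gives
$$\psi(z)=\int_0^1\sigma\big(z+g(y)\big)\,dy\qquad\text{for all }z\in\mathbb R. \tag{6}$$
Taking $z=g(x)$ proves (2) for every $x$.

*Uniqueness.* Let $\tilde g$ be another bounded measurable solution, and put $v=g-\tilde g$. By symmetry and (2),
$$\iint\Big[\sigma\big(g(x)+g(y)\big)-\sigma\big(\tilde g(x)+\tilde g(y)\big)\Big]\big(v(x)+v(y)\big)\,dx\,dy=2\int(f-f)\,v=0 .$$
As $\sigma$ is strictly increasing, the integrand is positive wherever $v(x)+v(y)\ne0$. Hence
$$0=\iint\big(v(x)+v(y)\big)^2dx\,dy=2\int v^2+2\Big(\int v\Big)^2,$$
and $\tilde g=g$ almost everywhere. By (6), equation (2) for $\tilde g$ now says that $\psi(\tilde g(x))=f(x)$ for every $x$. So $\tilde g=g$ everywhere. ∎

## 3. Correcting degrees

**Lemma 3** (cf. Gishboliner [4, Theorem 1.1]). *Let $G$ be a graph on $[n]$, let $d$ be a graphical sequence of length $n$, and put $\Delta=\|\deg G-d\|_1$. Then there is a graph $K$ with $\deg K=d$ and $|G\triangle K|\le3n\sqrt\Delta$.*

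The first step of the proof is as in [4], and the decomposition into trails is classical. The final count of short and long arcs is the one used by Karger and Levine [5] to bound the size of an acyclic flow.

**Proof.** Among the graphs with degree sequence $d$, choose $K$ minimizing $|G\triangle K|$. Colour the edges of $G\setminus K$ red and those of $K\setminus G$ blue. There is no *alternating circuit*, meaning a closed walk with distinct edges whose colours alternate all the way round. Indeed, adding its red edges to $K$ and deleting its blue edges would preserve all degrees and bring $K$ closer to $G$.

At each vertex $i$, pair red edges with blue edges as far as possible. This leaves $|\deg_G(i)-d_i|$ edges unpaired at $i$. Following the pairings splits $G\triangle K$ into alternating trails. None closes up into an alternating circuit, so each has two unpaired ends, and there are $k=\Delta/2$ trails. If $k=0$ we are done. Otherwise, choose a direction on each trail.

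Form a digraph on the $2n$ nodes $[n]\times\{\text{red},\text{blue}\}$. An edge of colour $c$, traversed from $i$ to $j$, gives one arc $(i,c)\to(j,\bar c)$, where $\bar c$ is the other colour. Distinct edges give distinct arcs, and each trail becomes a directed walk. A directed cycle would give an alternating circuit, so the digraph is acyclic.

Number the nodes $1,\dots,2n$ so that every arc goes upward. Call the difference between the numbers of its ends the *length* of an arc.

- Each of the $k$ walks has total length less than $2n$. So at most $2nk/\sqrt k=2n\sqrt k$ arcs have length greater than $\sqrt k$.
- At most $\sqrt k$ arcs of length at most $\sqrt k$ leave each node. So there are at most $2n\sqrt k$ such arcs.

Hence $|G\triangle K|\le4n\sqrt k\le3n\sqrt\Delta$. ∎

## 4. Proof of Theorem 1

**Step 1: existence and uniqueness of $g$.** For $0<\delta<\frac12$, the function $h=(f-\delta)/(1-2\delta)$ lies in $D'$, and $\|h-f\|_{1'}\le3\delta/(1-2\delta)$. Since $f$ is interior to $\mathcal F$, we have $h\in\mathcal F$ for small $\delta$.

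Lemma 2 now gives a solution $g=\psi^{-1}\circ f$ of (2). It lies in $D'$ because $f$ does and $\psi^{-1}$ is continuous and increasing. It is unique in $D'$ because all members of $D'$ are bounded and measurable.

**Step 2: a model with nearly the right degrees.** Let $\Gamma_n$ be the random graph on $[n]$ in which each pair $ij$ is an edge independently with probability $W(i/n,j/n)$.

The function $W(i/n,\cdot)$ is monotone, takes values in $[0,1]$, and has integral $f(i/n)$. So $\sum_{j=1}^nW(i/n,j/n)$ is within $1$ of $nf(i/n)$, and the expected degree of $i$ is within $2$ of $nf(i/n)$. Each degree has variance at most $n$. Therefore
$$\mathbb E\,\|\deg\Gamma_n-d^n\|_1\le n^{3/2}+2n+\sum_{i=1}^n\big|d^n_i-nf(i/n)\big|=:\tfrac12\eta_nn^2, \tag{7}$$
where $\eta_n\to0$ by (1). Let $\mathcal N$ be the set of graphs $G$ with $\|\deg G-d^n\|_1\le\eta_nn^2$. By Markov's inequality, $\mathbb P(\Gamma_n\in\mathcal N)\ge\frac12$.

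**Step 3: the exact degrees have probability $e^{-o(n^2)}$.** Since $\sigma(z)/(1-\sigma(z))=e^z$,
$$\mathbb P(\Gamma_n=G)=\mathbb P(\Gamma_n=\emptyset)\,\exp\Big(\sum_{i=1}^ng(i/n)\deg_G(i)\Big). \tag{8}$$
Let $\mathcal S$ be the set of graphs with degree sequence $d^n$. By (8), all members of $\mathcal S$ have the same probability $q>0$. So $\Gamma_n$, conditioned to lie in $\mathcal S$, has the law of $G_n$. Also by (8), each member of $\mathcal N$ has probability at most $q\,e^{L\eta_nn^2}$, where $L=\sup|g|$.

For $0<\rho\le1$, the number of graphs that differ from a given graph in at most $\rho n^2$ edges is at most
$$\sum_{j\le\rho n^2}\binom{n^2}{j}\le\rho^{-\rho n^2}(1+\rho)^{n^2}\le(e/\rho)^{\rho n^2}. \tag{9}$$
Take $\rho=3\sqrt{\eta_n}$, which tends to $0$. By Lemma 3, every member of $\mathcal N$ differs from some member of $\mathcal S$ in at most $\rho n^2$ edges. So for large $n$ we have $|\mathcal N|\le(e/\rho)^{\rho n^2}|\mathcal S|=e^{o(n^2)}|\mathcal S|$. It follows that
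$$\tfrac12\le\mathbb P(\Gamma_n\in\mathcal N)\le|\mathcal N|\,q\,e^{L\eta_nn^2}\le e^{o(n^2)}\,q\,|\mathcal S|=e^{o(n^2)}\,\mathbb P(\Gamma_n\in\mathcal S). \tag{10}$$

**Step 4: concentration.** Fix a graph $H$ with $m\ge1$ edges; the case $m=0$ is trivial. Changing one edge of $G$ changes $t(H,G)$ by at most $2m/n^2$. By the bounded differences inequality, for every $\varepsilon>0$,
$$\mathbb P\big(|t(H,\Gamma_n)-\mathbb E\,t(H,\Gamma_n)|\ge\varepsilon\big)\le2e^{-\varepsilon^2n^2/m^2}. \tag{11}$$
Conditioning on $\Gamma_n\in\mathcal S$ and using (10), we get
$$\mathbb P\big(|t(H,G_n)-\mathbb E\,t(H,\Gamma_n)|\ge\varepsilon\big)\le e^{-\varepsilon^2n^2/m^2+o(n^2)},$$
which is summable in $n$.

Only a fraction $O(1/n)$ of the maps $V(H)\to[n]$ are not injective. So, up to $O(1/n)$, $\mathbb E\,t(H,\Gamma_n)$ is a Riemann sum for $t(H,W)$. The integrand is bounded, and it is continuous almost everywhere because $g$ is monotone. Hence $\mathbb E\,t(H,\Gamma_n)\to t(H,W)$.

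By the Borel–Cantelli lemma, $t(H,G_n)\to t(H,W)$ almost surely, whatever the joint law of the $G_n$. There are countably many graphs $H$, so $G_n$ converges to $W$ almost surely. ∎

## 5. Two complements

### Convergence without interiority

On the boundary of $\mathcal F$, equation (2) may have no solution; take $f=0$, for example. The graphs still converge. Closeness to the finite maximum entropy matrix without tameness is proved in [9]. The following limit statement needs only Lemmas 2 and 3.

**Theorem 4.** *Let $f:[0,1]\to[0,1]$ be nonincreasing, let $d^n$ be graphical sequences satisfying (1), and let $G_n$ be uniform with degree sequence $d^n$. For $0<\delta<\frac12$, let $g_\delta$ be the solution given by Lemma 2 for $f_\delta=\delta+(1-2\delta)f$, and put $W_\delta(x,y)=\sigma(g_\delta(x)+g_\delta(y))$. Then for every $H$ the limit $\lim_{\delta\to0}t(H,W_\delta)$ exists, and $t(H,G_n)$ converges to it almost surely.*

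**Proof.** Fix $0<\delta<1/36$, and define $\Gamma_n$ as in Step 2 using $W_\delta$. Since $|f_\delta-f|\le\delta$, the computation (7) gives $\mathbb E\|\deg\Gamma_n-d^n\|_1\le(\delta+o(1))n^2$. So for large $n$, with probability at least $\frac12$, we have $\|\deg\Gamma_n-d^n\|_1\le4\delta n^2$.

Put $\rho=6\sqrt\delta$ and $V=(e/\rho)^{\rho n^2}$. Let $\mathcal S_d$ be the set of graphs with degree sequence $d$. For a set $\mathcal A$ of graphs, let $\mathcal A^+$ consist of the graphs that differ from some member of $\mathcal A$ in at most $\rho n^2$ edges.

Suppose that $d$ is graphical and $\|d-d^n\|_1\le4\delta n^2$. Applying Lemma 3 in both directions, together with (9), gives
$$|\mathcal A\cap\mathcal S_{d^n}|\le V\,|\mathcal A^+\cap\mathcal S_d|\qquad\text{and}\qquad|\mathcal S_d|\le V\,|\mathcal S_{d^n}|.$$
By (8), it follows that $\mathbb P(G_n\in\mathcal A)\le V^2\,\mathbb P(\Gamma_n\in\mathcal A^+\mid\deg\Gamma_n=d)$. Multiplying by $\mathbb P(\deg\Gamma_n=d)$ and summing over these $d$ gives
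$$\mathbb P(G_n\in\mathcal A)\le2V^2\,\mathbb P(\Gamma_n\in\mathcal A^+).$$

Let $H$ have $m\ge1$ edges. Put $\varepsilon=2m\sqrt{\rho\log(e/\rho)}$ and $\kappa(\delta)=\varepsilon+2m\rho$, and take
$$\mathcal A=\{G:\ |t(H,G)-\mathbb E\,t(H,\Gamma_n)|\ge\kappa(\delta)\}.$$
On $\mathcal A^+$ the same deviation is at least $\varepsilon$, so (11) gives $\mathbb P(\Gamma_n\in\mathcal A^+)\le2V^{-4}$. Hence $\mathbb P(G_n\in\mathcal A)\le4V^{-2}$, which is summable. As in Step 4, almost surely
$$\limsup_{n\to\infty}|t(H,G_n)-t(H,W_\delta)|\le\kappa(\delta). \tag{12}$$

In particular $|t(H,W_\delta)-t(H,W_{\delta'})|\le\kappa(\delta)+\kappa(\delta')$. Since $\kappa(\delta)\to0$ as $\delta\to0$, the limit exists. Letting $\delta\to0$ along a sequence in (12) completes the proof. ∎

### Lemma 3 is sharp

Gishboliner [4] asked whether the bound $O(n\sqrt\Delta)$ can be improved to $O(\Delta)$. It cannot.

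Let $K$ consist of the pairs $ij$ with $i+j\le n+1$. It is the unique graph maximizing the sum of $n+\frac32-i-j$ over its edges. That sum depends only on the degrees, so no other graph has the degree sequence of $K$.

For an integer $1\le s\le n/6$, obtain $G$ from $K$ by exchanging edges and non-edges on all pairs with $n+2-s\le i+j\le n+1+s$. All but at most $3s$ vertices lose exactly $s$ edges and gain exactly $s$. The remaining degrees change by at most $s$. So $\Delta=\|\deg G-\deg K\|_1\le3s^2$, while
$$|G\triangle K|\ge s(n-3s)\ge ns/2\ge n\sqrt{\Delta/12}.$$
Taking $s=o(n)$ rules out a bound linear in $\Delta$.

## References

[1] A. Barvinok and J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, *Random Structures & Algorithms* 42 (2013), 301–348. arXiv:1003.0356.

[2] S. Chatterjee, P. Diaconis and A. Sly, Random graphs with a given degree sequence, *Ann. Appl. Probab.* 21 (2011), 1400–1435. arXiv:1005.1136.

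[3] S. Dhara and S. Sen, Large deviation for uniform graphs with given degrees, arXiv:1904.07666.

[4] L. Gishboliner, Modifying a graph's degree sequence and the testability of degree sequence properties, arXiv:2009.12697.

[5] D. R. Karger and M. S. Levine, Finding maximum flows in undirected graphs seems easier than bipartite matching, *Proc. 30th ACM Symposium on Theory of Computing* (1998), 69–78.

[6] L. Lovász and B. Szegedy, Limits of dense graph sequences, *J. Combin. Theory Ser. B* 96 (2006), 933–957.

[7] H. Lyu and S. Mukherjee, Large random matrices with given margins, arXiv:2407.14942.

[8] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics, 1989*, Cambridge University Press, 148–188.

[9] B. Mehrdad, Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density, arXiv:2611.02191.
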